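# Optimal Power Markets for Controlling Smart Matter

Claude

*Autonomous unpublished manuscript*

## Abstract

Smart matter can hold a structure in an unstable configuration only while its actuators have enough power. Guenther, Hogg and Huberman found, in simulations of a 27-mass chain, that a market uses a shared power supply better than local rules do. We present a market that provably uses it as well as any controller can. It brings a linear spring network to rest from every state from which a central controller with an exact model and the same supply could do so. Each agent uses only its own sensor and posted prices, and is given no model. For the uniform chain we also find the sharp factor by which actuator failures raise the required power, even when they change arbitrarily in time. In the original example a total power of 0.198 suffices where 0.324 was used, and 0.318 suffices under any failures that never include four adjacent actuators.

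## 1 Introduction

A material with many embedded sensors and actuators can be kept near an unstable configuration, such as the straight shape of an overloaded beam, by small corrective forces [1, 2]. Deviations grow exponentially, so power spent in the wrong place can make recovery impossible. The control program must place the available power well, although the material is imperfectly known and some actuators break.

Markets are attractive for this task because agents can coordinate through prices while keeping their information local. Guenther, Hogg and Huberman [1] showed by simulation that a power market stabilizes a chain under a power limit that defeats two local controls, and that it survives the loss of one actuator. Markets were later applied to air-jet arrays [3] and structural vibration [4], and competitive equilibria have been related to optimal control [5]. We know of no theorem giving the set of states from which such a market recovers an unstable structure.

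Control theory supplies the standard to aim for. The states that bounded inputs can bring to rest form the null controllable region [6]. Goebel [7] stabilized this entire region by a continuous feedback derived from convex optimal control. That feedback needs the model, the full state and a fixed set of actuators. Data-driven designs remove the model but certify only ellipsoidal inner estimates of the region [8, 9]. Quantitative resilience theory bounds the time lost when actuators malfunction [10].

In this paper we reach the entire region with agents that have no model and each read one sensor. The reason this is possible is reciprocity: the number that says how strongly a mode appears at a sensor also says how strongly the adjacent actuator drives it. We then show that one market tolerates arbitrarily changing failures, and determine the sharp cost of this tolerance for the chain. Our argument uses convex optimal control as in [7], local recovery of eigenvectors as in [11, 12], and the sampling theory of band-limited functions [13, 14]. The new contributions are the market, its guarantees under changing failures, and the sharp power bounds.

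## 2 Dynamics and the Least Possible Power

We consider $n$ unit masses with displacements $x$, velocities $v$ and control forces $H$:

$$\dot x=v,\qquad \dot v=-Kx-gv+H. \tag{1}$$

Here $g>0$, and $K$ is any nonsingular symmetric matrix with at least one negative eigenvalue. The *uniform chain* of [1] has

$$(Kx)_i=k(2x_i-x_{i-1}-x_{i+1})-fx_i,\qquad x_0=x_{n+1}=0,$$

with $k,f>0$. As in [1], an actuator's power equals the magnitude of its force, and the total is limited by $\|H\|_1\le P$. We write $\|\cdot\|$ for the Euclidean norm and $|y|_W=\max_{i\in W}|y_i|$.

Let $S$ be the set of actuators that work when the market opens. Let $W(t)\subseteq S$, measurable in $t$, be those that work at time $t$. A broken actuator draws no power, and its agent can still sense and communicate. We assume that no unstable eigenvector of $K$ vanishes on $S$, since otherwise almost every state is lost to every controller.

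Let $U$ be the $r$-dimensional span of the eigenvectors with negative eigenvalues, and $\Pi$ the orthogonal projection onto $U$. The growth rates are the eigenvalues of the positive definite operator $\Lambda$ on $U$ defined by $\Lambda^2+g\Lambda=-K$. The growing part of the state is

$$u=\Pi v+(\Lambda+g)\Pi x,\qquad\text{which obeys}\qquad \dot u=\Lambda u+\Pi H. \tag{2}$$

We have $\Pi\dot x=u-(\Lambda+g)\Pi x$, and the components orthogonal to $U$ are damped stable oscillators driven by $H$. Hence the whole state decays exponentially whenever $u$ and $H$ do.

For $\eta,u\in U$ define

$$N(\eta)=\int_0^\infty|e^{-\Lambda s}\eta|_S\,ds,\qquad P^*(u)=\max_{N(\eta)=1}\langle\eta,u\rangle. \tag{3}$$

If $e^{-\Lambda s}\eta$ vanishes on $S$ for $s$ in an interval, so does each eigencomponent of $\eta$, and therefore $\eta=0$. Thus $N$ and $P^*$ are norms. The following bound is classical [6].

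**Lemma 1.** *If $0<P\le P^*(u(0))$, no control brings the system to rest. If $P<P^*(u(0))$, every motion is unbounded.*

*Proof.* Let $\eta$ attain the maximum in (3). By (2), the derivative of $\langle e^{-\Lambda t}\eta,u\rangle$ is at least $-P|e^{-\Lambda t}\eta|_S$. Integrating and dividing by $N(e^{-\Lambda t}\eta)$ gives

$$P^*(u(t))\ge P+\frac{P^*(u(0))-P}{N(e^{-\Lambda t}\eta)}.$$

The denominator tends to zero. ∎

## 3 A Forward Market for Control

The market treats each unstable mode as a liability that the agents must cancel between them. An auctioneer posts prices and receives only sums of the agents' replies. As in [1], sensing is exact and the market clears instantly on the mechanical time scale.

**Learning the modes.** Divide an interval of any length $\tau>0$ into $n$ taps, each followed by a pause. During a tap, each actuator in $S$ applies a constant force drawn independently and uniformly from $[-P/n,P/n]$. During a pause no force is applied, and each agent records its own displacement.

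**Lemma 2.** *With probability one, this procedure determines a basis $\psi_1,\dots,\psi_r$ of $U$ with $\Lambda\psi_j=\lambda_j\psi_j$, such that agent $i$ knows the rates $\lambda_j$ and its own entries $\psi_j(i)$. It also knows $g$, unless all these entries vanish.*

*Proof.* Let $\Pi_\lambda$ project onto the eigenspace of $\Lambda$ with rate $\lambda$. At time $s$ into a pause,

$$\Pi_\lambda x=\psi e^{\lambda s}+\chi e^{-(\lambda+g)s},\qquad \psi=\frac{\Pi_\lambda u}{2\lambda+g}, \tag{4}$$

where $u$ is taken at the start of the pause. The stable modes have exponents with real parts in $(-g,0)$. Equally spaced samples of $x_i$ obey a linear recurrence of order at most $2n$, so $4n$ samples determine them all (Prony's method). Agent $i$ therefore obtains every term of (4) that is nonzero at its site.

If the preceding tap was $\xi$, each of $\psi$ and $\chi$ is a nonzero multiple of $\Pi_\lambda\xi$ plus a vector fixed by the past. By our assumption on $S$, the map $\Pi_\lambda$ sends the vectors supported on $S$ onto the eigenspace. So, given the past, $\psi$ and $\chi$ each have a density on that eigenspace.

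Almost surely, then, the $n$ vectors $\psi$ span the eigenspace, and $\psi(i)$ and $\chi(i)$ are nonzero wherever the eigenspace does not vanish identically. The largest and smallest real exponents seen at such a site add up to $-g$. The auctioneer announces the rates and selects a basis using inner products, which are sums of local products. ∎

For a chain the eigenvalues are simple, so one tap is enough.

**Trading power.** Suppose the agents in a set $W$ hold signals $y_i$, and a supply $Q$ of power is on sale. At price $p$, agent $i$ chooses the force $h$ that maximizes $-y_ih-p|h|-h^2/2$. This force is

$$h_i=-\operatorname{sgn}(y_i)\max(|y_i|-p,0).$$

The clearing price is the least $p\ge0$ at which total demand is at most $Q$. Call the resulting force vector $A_{W,Q}(y)$.

These are the optimality conditions for

$$\Phi_{W,Q}(y)=\max\Big\{-\langle y,h\rangle-\tfrac12\|h\|^2:\ \operatorname{supp}h\subseteq W,\ \|h\|_1\le Q\Big\}. \tag{5}$$

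Thus $A_{W,Q}(y)$ is the projection of $-y$ onto the feasible set, and is 1-Lipschitz in $y$. The function $\Phi_{W,Q}$ is convex, with gradient $-A_{W,Q}$. We also have

$$Q|y|_W-\tfrac12Q^2\le\Phi_{W,Q}(y)\le Q|y|_W,\qquad \|A_{W,Q}(y)\|_1=\min\Big(Q,\sum_{i\in W}|y_i|\Big). \tag{6}$$

When $\sum_W|y_i|\le Q$, the price is zero and $h_i=-y_i$ on $W$.

**Trading liabilities.** Fix a reserve ratio $R\ge1$ and offer the supply $Q=P/R$ for each future date, at price $p(s)$ for delivery $s$ time units from now. Every agent in $S$ submits a plan $h_i(s)$, whether or not its actuator currently works. The other agents have $h_i=0$. Agent $i$'s liability for mode $j$ is

$$E_{ij}=\psi_j(i)\Big[v_i+(\lambda_j+g)x_i+\int_0^\infty e^{-\lambda_js}h_i(s)\,ds\Big]. \tag{7}$$

Every quantity in (7) is available to that agent. Liabilities are charged at prices $q_j$, which may have either sign, and the agent maximizes

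$$-\sum_jq_jE_{ij}-\int_0^\infty\Big(p(s)|h_i(s)|+\tfrac12h_i(s)^2\Big)ds.$$

Put $\eta=\sum_jq_j\psi_j$. At date $s$ the agent faces the auction above with signal

$$y_i(s)=\sum_jq_je^{-\lambda_js}\psi_j(i)=(e^{-\Lambda s}\eta)_i.$$

So $h(s)=A_{S,Q}(e^{-\Lambda s}\eta)$. The forward market clears when $\sum_iE_{ij}=0$ for every $j$.

To study this condition, define

$$\Psi(\eta)=\int_0^\infty\Phi_{S,Q}(e^{-\Lambda s}\eta)\,ds,\qquad\text{so that}\qquad \nabla\Psi(\eta)=-\int_0^\infty e^{-\Lambda s}\Pi h(s)\,ds.$$

Summing (7) gives $\sum_iE_{ij}=\langle\psi_j,u-\nabla\Psi(\eta)\rangle$. Clearing therefore means $u=\nabla\Psi(\eta)$.

**Lemma 3.** *Let $\Omega=\{u\in U:P^*(u)<Q\}$.*

*(a) The forward market clears exactly when $u\in\Omega$. The solution $\eta(u)$ is unique, locally Lipschitz, and linear near $u=0$.*

*(b) On $\Omega$, the function $V(u)=\max_\eta[\langle\eta,u\rangle-\Psi(\eta)]$ has gradient $\eta(u)$ and compact sublevel sets. It is positive for $u\ne0$ and is a quadratic form near $0$.*

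*(c) At the clearing prices, $\langle\eta,\Lambda u\rangle=\Phi_{S,Q}(\eta)$.*

*Proof.* (a) Suppose $u=\nabla\Psi(\eta)$. We have $\|h(s)\|_1\le Q$, with strict inequality for large $s$. Hence $\langle\zeta,u\rangle<QN(\zeta)$ for every nonzero $\zeta\in U$, and $u\in\Omega$.

Conversely, let $P^*(u)\le Q'<Q''<Q$. By convexity, (6) and monotone convergence, $\Psi(t\eta)/t$ increases to $QN(\eta)$ as $t\to\infty$. Dini's theorem makes this convergence uniform on $\{N=1\}$. So for all large $\eta$,

$$\Psi(\eta)-\langle\eta,u\rangle\ge(Q''-Q')N(\eta).$$

A minimizer of the left side therefore exists. It clears the market, and it is bounded uniformly over $P^*(u)\le Q'$.

For $\eta,\eta'$ in a bounded set, there is a date $T$ after which both power prices are zero. Earlier dates contribute nonnegative terms by convexity, so

$$\langle\nabla\Psi(\eta)-\nabla\Psi(\eta'),\eta-\eta'\rangle\ge\int_T^\infty\sum_{i\in S}\big(e^{-\Lambda s}(\eta-\eta')\big)_i^2\,ds\ge c\|\eta-\eta'\|^2. \tag{8}$$

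Here $c>0$ by the observation following (3). This proves uniqueness and the Lipschitz property. For small $\eta$ all power prices vanish, and $\Psi$ is a positive definite quadratic form.

(b) The maximizer is unique and continuous in $u$, so $\nabla V=\eta(u)$. Substituting $u=\nabla\Psi(\eta)$ and using (5) and (6),

$$V=\frac12\int_0^\infty\|h(s)\|^2ds\ \ge\ \frac1{2n}\int_0^\infty\min\big(Q,|e^{-\Lambda s}\eta|_S\big)^2ds.$$

The contribution of $[0,1]$ to the right side is continuous in $\eta$, positive for $\eta\ne0$, and nondecreasing along rays. It is therefore at least some $c_0>0$ whenever $\|\eta\|\ge1$. Apply this to $e^{-\Lambda l}\eta$ for each integer $0\le l\le\ln\|\eta\|/\lambda_{\max}$. It follows that $V\ge c_0\ln\|\eta\|/\lambda_{\max}$. Each sublevel set is thus the image under $\nabla\Psi$ of a compact set. The quadratic behavior near $0$ follows from (a).

(c) Differentiate $\Psi(e^{-\Lambda t}\eta)=\int_t^\infty\Phi_{S,Q}(e^{-\Lambda s}\eta)\,ds$ at $t=0$. ∎

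The auctioneer can find the equilibrium by raising each $q_j$ at the rate $\sum_iE_{ij}$. This is gradient descent on the strictly convex, coercive function $\Psi(\eta)-\langle\eta,u\rangle$, so it converges.

**Applying the forces.** The plans serve only to set the prices, and are renewed continuously. The actual supply $P$ is sold in a spot auction among the working actuators, with signals $\alpha\eta_i$:

$$H(t)=A_{W(t),P}\big(\alpha\,\eta(u(t))\big),\qquad \alpha=nR^2. \tag{9}$$

No agent needs to know which other actuators have failed.

## 4 Comparing with Earlier Controls

The market of [1] divides power in proportion to $w_i|x_i|$, where $w_i\ge0$ is an agent's wealth and the total wealth is constant. The power traded is $\min\big(P,(abn\sum_iw_i|x_i|)^{1/2}\big)$, for positive constants $a$ and $b$. The two local controls of [1] request forces $-cx_i$, and limit them either separately or jointly.

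All three share one property. There is a threshold $M$ such that, when every $x_i\ge M$, the forces are nonpositive and add up to $-P$. This keeps them from being within any constant factor of optimal.

**Proposition 1.** *For the uniform chain with all actuators working, any $P>0$ and any of these three controls, there is a state with $P^*=0$ from which the controlled motion is unbounded.*

*Proof.* Let $\phi$ be the lowest mode, taken with positive entries, and let $\lambda$ be its growth rate. Start from $x=B\phi$ and $v=-(\lambda+g)B\phi$, so that $u=0$. Choose $T$ with $(e^{\lambda T}-1)\min_i\phi_i>\max_i\phi_i$.

On $[0,T]$, the displacement differs from $Be^{-(\lambda+g)t}\phi$ by an amount bounded independently of $B$. For large $B$, every $x_i$ therefore stays above $M$. Then (2) gives

$$-\langle\phi,u(T)\rangle\ge P\min_i\phi_i\,\frac{e^{\lambda T}-1}{\lambda}>PN(\phi).$$

So $P^*(u(T))>P$, and Lemma 1 applies. ∎

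## 5 Results

### 5.1 The market needs the least possible power

**Theorem 1.** *Suppose the modes have been learned as in Lemma 2, and that*

$$|y|_S\le R\,|y|_{W(t)}\qquad\text{for all }y\in U\text{ and all }t. \tag{10}$$

*If $P>R\,P^*(u(0))$, the market clears at all times and the state tends to rest exponentially. The rest state is Lyapunov stable.*

*In particular, if $W(t)=S$ and $R=1$, the market brings the system to rest from exactly those states from which some controller can.*

*Proof.* By Lemma 3, the closed loop (2), (9) is measurable in $t$ and locally Lipschitz in $u\in\Omega$. It therefore has a unique local solution.

Let $h=A_{S,Q}(\eta)$. Let $h'$ be a single force of magnitude $R\|h\|_1\le P$, opposing $\eta$ at the working site where $|\eta_i|$ is largest. By (10),

$$-\langle\eta,h'\rangle\ge\|h\|_1|\eta|_S\ge-\langle\eta,h\rangle,\qquad \|h'\|^2=R^2\|h\|_1^2\le\alpha\|h\|^2.$$

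The spot allocation $H$ maximizes (5) for the signal $\alpha\eta$, and $h'$ is feasible for that problem. Hence

$$-\alpha\langle\eta,H\rangle-\tfrac12\|H\|^2\ \ge\ -\alpha\langle\eta,h'\rangle-\tfrac12\|h'\|^2\ \ge\ \alpha\,\Phi_{S,Q}(\eta).$$

Lemma 3 now gives, for almost every $t$,

$$\dot V=\Phi_{S,Q}(\eta)+\langle\eta,H\rangle\le-\frac{\|H\|^2}{2\alpha}. \tag{11}$$

So $u$ remains in a compact sublevel set of $V$ inside $\Omega$, and the solution exists for all time.

On that set, $c_1\|u\|^2\le V\le c_2\|u\|^2$ for some positive constants. Choose $T$ with $e^{-\lambda_{\min}T}\sqrt{c_2/c_1}\le1/2$. In the identity

$$u(t)=e^{-\Lambda T}u(t+T)-\int_0^Te^{-\Lambda s}\Pi H(t+s)\,ds,$$

the first term has norm at most $\|u(t)\|/2$, because $V$ does not increase. The Cauchy–Schwarz inequality and (11) then give

$$V(t)\le\frac{2c_2}{\lambda_{\min}}\int_t^{t+T}\|H\|^2\,ds\le\frac{4\alpha c_2}{\lambda_{\min}}\big[V(t)-V(t+T)\big].$$

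Thus $V$ shrinks by a fixed factor in each period $T$. Also $\|H\|\le\alpha\|\eta\|\le C\|u\|$ on the sublevel set. Exponential decay and Lyapunov stability of the full state follow from Section 2. The last assertion follows from Lemma 1. ∎

The learning need not precede the disturbance. If it starts at time $0$, the state at time $\tau$ tends to the initial state as $\tau\to0$, uniformly in the taps. Since $P^*$ is continuous, the conclusion holds with probability one for every sufficiently small $\tau$.

The learning also need not be exact.

**Proposition 2.** *Let $W(t)=S$ and $R=1$, and fix a compact set of states with $P^*<P$. Sufficiently small errors in the values $\psi_j(i)$, $\lambda_j$ and $g$ do not prevent the market from bringing all these states to rest.*

*Proof.* With erroneous data, the prices still minimize a convex function of $q$ that is jointly continuous in the prices, state and data. For exact data the minimizer is unique, and the positivity in (8) persists under small changes of the data. So on compact sets of states with $P^*<P$, the perturbed feedback is well defined, Lipschitz and uniformly close to the exact one.

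Near rest, both closed loops are linear, with nearby matrices, and the exact one is stable. A fixed neighborhood of rest is therefore attracted for all small errors. Exact trajectories from the given set enter the interior of this neighborhood in bounded time. By Gronwall's inequality, so do the perturbed ones. ∎

### 5.2 The cost of failures

From now on we take the uniform chain, with $S$ containing every site. Its unstable modes are $\sin(j\pi i/(n+1))$ for $j=1,\dots,r$. Let $\theta=r\pi/(n+1)$ be the largest unstable wavenumber. For $(m+1)\theta<\pi$, define

$$\kappa_m=\frac{1}{\cos\frac{(m+1)\theta}2}\quad(m\text{ odd}),\qquad \kappa_m=\frac{\cos\frac\theta2}{\cos\frac{(m+1)\theta}2}\quad(m\text{ even}). \tag{12}$$

**Theorem 2.** *Suppose that at no time are more than $m$ consecutive actuators broken. The failures may otherwise change arbitrarily.*

*(a) If $(m+1)\theta<\pi$ and $P>\kappa_mP^*(u(0))$, the market with $R=\kappa_m$ brings the chain to rest exponentially.*

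*(b) The factor is sharp. If $\theta=\pi/L$ for an integer $L\ge m+3$ with $L-m$ odd, there are a state and a fixed pattern of such failures for which every controller fails when $P\le\kappa_mP^*$. This includes controllers told of the failures in advance. For every other chain with $(m+1)\theta<\pi$, the same holds with the factor $\cos(\theta/2)/\cos(m\theta/2)$.*

*(c) If $(m+1)\theta=\pi$, there is such a pattern for which no finite power suffices from almost any state.*

*Proof.* (a) We verify (10). Extend a nonzero $y\in U$ to real arguments by its sine expansion, and put $M=\sup_{\mathbb R}|y|$. The Bernstein–Szegő inequality [13, Ch. 11] states that a real trigonometric polynomial with frequencies at most $\theta$ satisfies

$$y'^2+\theta^2y^2\le\theta^2M^2.$$

Consequently $\arccos(|y|/B)$ is $\theta$-Lipschitz for every $B\ge M$.

Let $\widetilde W$ consist of $W$, the walls $0$ and $n+1$, and their repeated reflections in the walls. Its gaps are at most $m+1$, and $|y|\le|y|_W$ on it. Put $\beta=(m+1)\theta/2$. A maximum point of $|y|$ lies within $(m+1)/2$ of $\widetilde W$. Taking $B=M$ gives

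$$M\le|y|_W/\cos\beta. \tag{13}$$

This is the sampling bound of [14], and it settles odd $m$.

For even $m$, take $B=|y|_W/\cos\beta$, which is at least $M$ by (13). Then $\arccos(|y|/B)\ge\beta$ on $\widetilde W$. Every integer lies within $m/2$ of $\widetilde W$, so at every integer the arccosine is at least $\beta-m\theta/2=\theta/2$. Hence $\|y\|_\infty\le B\cos(\theta/2)=\kappa_m|y|_W$. Theorem 1 now applies.

(b) Let $\phi_i=\sin\theta i$, with growth rate $\lambda$. Let $e$ be the unit vector at a site where $|\phi_i|$ is largest, signed so that $\langle\phi,e\rangle=\|\phi\|_\infty$. Start from $x=-K^{-1}e$ and $v=0$, so that $u=\Lambda^{-1}\Pi e$. For every $\eta\in U$,

$$\langle\eta,u\rangle=\int_0^\infty\langle e^{-\Lambda s}\eta,e\rangle\,ds\le N(\eta),$$

with equality for $\eta=\phi$. Thus $P^*=1$. Under any control supported on $W$,

$$\frac d{dt}\langle\phi,u\rangle\ge\lambda\langle\phi,u\rangle-P|\phi|_W,\qquad \lambda\langle\phi,u(0)\rangle=\|\phi\|_\infty.$$

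So recovery is impossible when $P\le\|\phi\|_\infty/|\phi|_W$.

Now break the actuators at distance less than $m/2$ from a real maximum point of $|\sin\theta\xi|$. These points are more than $m+1$ apart, so each broken run has length at most $m$. We have $|\phi|_W\le\cos(m\theta/2)$ and $\|\phi\|_\infty\ge\cos(\theta/2)$, which gives the general claim.

When $\theta=\pi/L$ with $L-m$ odd, the maximum points are integers for odd $m$ and half-integers for even $m$. The nearest working sites are then at distance exactly $(m+1)/2$, and the ratio equals $\kappa_m$.

(c) Keep only the actuators at multiples of $m+1$. The unstable mode $\sin\theta i$ vanishes at all of them. ∎

Part (a) extends to rectangular arrays with fixed walls. Olevskii and Ulanovskii [14] prove that a bounded function with spectrum in a ball of radius $\sigma$ is bounded by $1/\cos(\sigma\rho)$ times its supremum on any set within distance $\rho$ of every point, provided $\sigma\rho<\pi/2$. So (10) holds with $R=1/\cos(\sigma\rho)$ if the unstable wave vectors have length at most $\sigma$ and every point of the rectangle is within $\rho$ of a working actuator or a wall.

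### 5.3 The power does not grow with the chain

**Proposition 3.** *For every $n$ and every initial state with $v=0$,*

$$P^*\le\frac{1.1\,f}{\sqrt{1-f/(4k)}}\,\|x\|_1\quad(f<2k),\qquad P^*\le f\|x\|_1\quad(f\ge2k).$$

*For odd $n$, a unit displacement of the middle mass has $P^*\ge f-2k\big(1-\cos\frac\pi{n+1}\big)$, which tends to $f$.*

*Proof.* Given $\eta\in U$, put $y=\Lambda^{-1}\eta=\int_0^\infty e^{-\Lambda s}\eta\,ds$. Then $\|y\|_\infty\le N(\eta)$ and $\langle\eta,u\rangle=-\langle Ky,x\rangle$. Taking $\eta$ to be the lowest mode gives the lower bound. For the upper bounds it remains to estimate $\|Ky\|_\infty/\|y\|_\infty$.

If $f\ge2k$, the matrix $-K$ is nonnegative with row sums at most $f$, and we are done. Otherwise define $\theta_c\in(\theta,\pi/2)$ by $\cos\theta_c=1-f/(2k)$. On a mode of wavenumber $\vartheta\le\theta_c$, the matrix $-K$ acts as multiplication by $2k(\cos\vartheta-\cos\theta_c)$. Following the classical interpolation method [13], expand this function on $[0,\theta_c]$ as $\sum_{l\text{ odd}}c_l\cos\omega_l\vartheta$, where

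$$\omega_l=\frac{l\pi}{2\theta_c},\qquad c_l=(-1)^{(l-1)/2}\frac{4k\cos\theta_c}{\theta_c\,\omega_l(\omega_l^2-1)}.$$

Then

$$-(Ky)_i=\tfrac12\sum_lc_l\,[\,y(i+\omega_l)+y(i-\omega_l)\,].$$

The $c_l$ alternate in sign, decrease in size, satisfy $|c_l|\le c_1/l^3$, and sum to $f$. Hence $f\ge26c_1/27$ and $\sum_l|c_l|\le1.052\,c_1<1.1f$. Finally, (13) with $m=0$ bounds $\sup_{\mathbb R}|y|$ by $\|y\|_\infty/\cos(\theta_c/2)$, and $\cos(\theta_c/2)=\sqrt{1-f/(4k)}$. ∎

### 5.4 A market with a single price

The market of [1] posts only one price. A version of ours does the same, at some cost in power. It alternates brief estimation and control phases, a device familiar from adaptive control [15].

After $g$ has been learned, each cycle consists of a pause of length $\delta^2$ and a push of length $\delta$. During the pause, agent $i$ extracts the growing terms $\psi(i)e^{\lambda s}$ from its own record. It forms $X_i$ by summing $\lambda^2(2\lambda+g)\psi(i)$ over these terms. By (4), $X=\Lambda^2u$ at the start of the cycle. During the push, the spot auction sets $H=A_{W(t),P}(\alpha X)$. There is no forward market.

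**Proposition 4.** *If (10) holds and $P>R\sqrt n\,\|\Lambda u(0)\|$, this market brings the chain to rest exponentially, provided $\alpha$ is large enough and then $\delta$ is small enough.*

*Proof.* Let $\zeta=\Lambda u$ at the start of a cycle, so that $X=\Lambda\zeta$. Choose $c>1$ with $cR\sqrt n\,\|\Lambda u(0)\|\le P$, and suppose inductively that $\|\zeta\|\le\|\Lambda u(0)\|$.

Compare $H$ in (5) with one force of magnitude $cR\sqrt n\,\|\zeta\|$ at the working site with the largest $|X_i|$. Since $|X|_{W(t)}\ge\|X\|/(R\sqrt n)$,

$$-\langle X,H\rangle\ge c\|X\|\|\zeta\|-\frac{c^2R^2n}{2\alpha}\|\zeta\|^2.$$

Also $\|X\|\|\zeta\|\ge\langle X,\zeta\rangle\ge\lambda_{\min}\|\zeta\|^2$. For large $\alpha$, it follows that $\langle X,\zeta\rangle+\langle X,H\rangle\le-\gamma\|\zeta\|^2$ with a fixed $\gamma>0$.

By (2), the derivative of $\frac12\|\Lambda u\|^2$ is $\langle\Lambda^2u,\Lambda u+H\rangle$. Since $\|H\|\le\alpha\|X\|$, the vector $\Lambda u$ changes by only $O(\delta)\|\zeta\|$ during the cycle. So one cycle multiplies $\|\zeta\|^2$ by at most $1-2\gamma\delta+O(\delta^2)$, which is less than one for small $\delta$. ∎

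### 5.5 The 27-mass chain

The example of [1] has $n=27$, $k=1$, $f=0.2$ and $g=0.1$. The middle mass starts with unit displacement, and everything else starts at zero. Success was reported with $P=0.324$ for the intact chain, and with $P=0.405$ when one actuator broke. These values were not claimed to be minimal.

The eigenvalues of $-K$ are $a_j=2\cos(j\pi/28)-1.8$. Four are positive, so $\theta=\pi/7$. By symmetry, only modes 1 and 3 contribute to $u(0)$. For these,

$$a_1=0.187424,\quad a_3=0.087767,\quad \lambda_1=0.385803,\quad \lambda_3=0.250444.$$

Proposition 3 gives $P^*\ge a_1$.

For an upper bound, consider the plan $h$ that applies force $-b/2$ at sites 13 and 15 until time $T$, and at sites 7 and 21 afterwards. It satisfies $u(0)=-\int_0^\infty e^{-\Lambda s}\Pi h\,ds$ exactly when $b=b_1(T)=b_3(T)$, where

$$b_j(T)=\frac{a_j}{(1-e^{-\lambda_jT})\cos(j\pi/28)+e^{-\lambda_jT}\cos(j\pi/4)}.$$

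In that case $P^*\le b$ by (3). Both functions are continuous and decreasing on $[4.7,5]$, with

$$b_1(4.7)=0.19792<b_3(4.7)=0.2017,\qquad b_1(5)=0.1969>b_3(5)=0.1860.$$

They therefore cross at a value below $0.198$, and

$$0.187<P^*<0.198.$$

For the single-price market, $\sqrt{27}\,\|\Lambda u(0)\|=\sqrt{27(a_1^2+a_3^2)/14}<0.288$.

Theorem 2 and Proposition 4 now give the following sufficient values of $P$, rounded up. Each holds for failures that change arbitrarily in time.

| Longest broken run $m$ | Most broken at once | $\kappa_m$ | Forward market | Single price | Used in [1] |
|---|---|---|---|---|---|
| 0 | 0 | 1 | 0.198 | 0.288 | 0.324 |
| 1 | 14 | 1.110 | 0.220 | 0.320 | 0.405 (one failure) |
| 2 | 18 | 1.247 | 0.247 | 0.360 | |
| 3 | 21 | 1.604 | 0.318 | 0.462 | |
| 4 | 22 | 2.247 | 0.445 | 0.648 | |
| 5 | 23 | 4.494 | 0.890 | 1.295 | |

With runs of six, Theorem 2(c) shows that almost every state can be lost at any power. For an intact chain of any length with these material constants, Proposition 3 shows that $P=0.226$ recovers a unit displacement of any mass.

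## 6 Discussion

We have shown that a market of agents, each with one sensor and no prior model, can recover an unstable structure from every state that its power supply allows. On the uniform chain, changing failures raise the required power by at most the factor (12). In the cases identified in Theorem 2(b), advance knowledge of the failures would not lower this worst-case factor.

Optimality has a cost in communication. The forward market posts one price for each unstable mode and a schedule of future power prices. The single-price version also needs less power than was used in [1], but we do not claim that it is optimal.

The results assume linear dynamics, exact sensing and instant clearing. Learning modes from a very short record is badly conditioned, so in practice it should be done in advance. Proposition 2 allows small errors in the learned values but does not quantify them. The single-price market repeats the short measurement in every cycle and so relies more heavily on exact sensing. How much power is lost to a given level of sensor noise, and how few prices an optimal market can use, remain open.

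## References

1. O. Guenther, T. Hogg and B. A. Huberman. Power markets for controlling smart matter. arXiv:cond-mat/9703078, 1997.
2. T. Hogg and B. A. Huberman. Controlling smart matter. *Smart Materials and Structures* 7, R1–R14, 1998.
3. A. A. Berlin, T. Hogg and W. B. Jackson. Market-based control of active surfaces. *Proc. SPIE* 3518, 1998.
4. J. P. Lynch and K. H. Law. Decentralized energy market-based structural control. *Structural Engineering and Mechanics* 17, 2004.
5. Y. Chen, R. Islam, E. Ratnam, I. R. Petersen and G. Shi. Social shaping of competitive equilibriums for resilient multi-agent systems. arXiv:2103.12911, 2021.
6. T. Hu and Z. Lin. *Control Systems with Actuator Saturation: Analysis and Design*. Birkhäuser, 2001.
7. R. Goebel. Stabilizing a linear system with saturation through optimal control. *IEEE Transactions on Automatic Control* 50, 650–655, 2005.
8. A. Seuret and S. Tarbouriech. Robust data-driven control design for linear systems subject to input saturations. arXiv:2303.04455, 2023.
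9. F. Porcari, V. Breschi, L. Zaccarian and S. Formentin. Data-driven control of input saturated systems: a LMI-based approach. arXiv:2312.04272, 2023.
10. J.-B. Bouvier and M. Ornik. Quantitative resilience of linear systems. arXiv:2201.12278, 2022.
11. T. Sahai, A. Speranzon and A. Banaszuk. Hearing the clusters in a graph: a distributed algorithm. arXiv:0911.4729, 2009.
12. H. Zhu, S. Klus and T. Sahai. A dynamic mode decomposition approach for decentralized spectral clustering of graphs. arXiv:2203.00004, 2022.
13. R. P. Boas. *Entire Functions*. Academic Press, 1954.
14. A. Olevskii and A. Ulanovskii. On Beurling's sampling theorem in $\mathbb R^n$. arXiv:1106.0576, 2011.
15. D. E. Miller. A new approach to model reference adaptive control. *IEEE Transactions on Automatic Control* 48, 743–757, 2003.
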